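\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\MiNLO}{{\tt MiNLO'}}
\newcommand{\MiNNLO}{{\tt MiNNLO$_{\tt PS}$}}
\newcommand{\POWHEG}{{\tt POWHEG}}
\newcommand{\as}{\alpha_{\rm S}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\dd}{{\rm d}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sand}[3]{\langle #1|#2|#3]}

\title{$W^+W^-$ production at NNLO+PS\\ with finite weights and uniform accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \MiNLO{} and \MiNNLO{} formulae for $W^+W^-$ production exponentiate
the ratio of the one-loop and Born matrix elements. We show that the
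off-shell Born amplitude has exact zeros in the lepton angles at which the
one-loop amplitude does not vanish. As a consequence, the published weights
are not integrable, for any value of $\as$. We then give a matching formula
that contains no ratio of amplitudes. It uses the same matrix elements,
needs neither a reweighting nor a slicing cut, and is bounded in the lepton
angles. Under the usual assumptions of $q_T$ subtraction, we prove that it
differs from the NNLO result by at most a constant times $\as^3$, uniformly
in these angles.
\end{abstract}

Measurements of $W$-boson pairs at the LHC, and the searches for which this
process is a background, rely on simulations that combine NNLO QCD
corrections with a parton shower (NNLO+PS).\footnote{By $W^+W^-$ production
we mean $pp\to e^-\bar\nu_e\,\mu^+\nu_\mu$, with all single- and
double-resonant diagrams and with four massless flavours. The loop-induced
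$gg$ channel is left out, as in refs.~\cite{Re18,LWZ21}.} The first such
simulation~\cite{Re18} was obtained by reweighting \MiNLO{}
events~\cite{HNOZ,HMMRZ} to the NNLO result~\cite{GKPRW}, with a binned and
simplified description of the Born phase space. The \MiNNLO{}
method~\cite{MNRWZ,MRW,LWZ20} removed the reweighting and its
approximations, and was applied to this process in ref.~\cite{LWZ21}. A
{\tt GENEVA} generator, which separates jet multiplicities with resolution
cuts, is also available~\cite{GLAT}.

In \MiNLO{} and \MiNNLO{} the Sudakov exponent contains the ratio $H$ of the
finite one-loop correction to the Born matrix element, and the accuracy of
both methods is derived by counting $H$ as a quantity of order one. For
Higgs and Drell--Yan production $H$ is a number. For $W$ pairs it is a
function of the kinematics, and we will see that it is unbounded from below.
Born zeros are known to affect the ratio of real to Born matrix elements in
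\POWHEG{}, where they are handled by a damping of the real
term~\cite{ANOR,MNRZ}. That remedy does not act on $H$, and we have found no
discussion of this second problem in the literature.

In section~\ref{sec:zeros} we recall the two formulae, locate zeros of the
Born amplitude, and prove that the weights are not integrable around them.
In section~\ref{sec:new} we construct a formula that is free of this
problem, while keeping the absence of reweighting and slicing of \MiNNLO{},
and we replace the formal power counting by a uniform bound on the error.
All results are analytic. They refer to the formulae as published: we have
neither examined nor run the corresponding programs.

\section{$W$-boson pair production: \MiNLO{} weights and Born zeros}
\label{sec:zeros}

\subsection{The \MiNLO{} and \MiNNLO{} formulae}

Let $K_1$ and $K_2$ be the momenta of the pairs $e^-\bar\nu_e$ and
$\mu^+\nu_\mu$, with masses $m_1$ and $m_2$. A Born point $\Phi$ is given by
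the rapidity $y$ of the four leptons, the production invariants
$x=(s,t,m_1^2,m_2^2)$, and the directions $n=(n_1,n_2)\in S^2\times S^2$ of
$e^-$ and $\nu_\mu$ in the rest frames of their pairs. Events with radiation
are projected onto $\Phi$ by an $n$-independent Lorentz transformation of
the leptons. We call $q$ the transverse momentum of the four leptons, and
set $Q^2=s$, $L=\ln(Q^2/q^2)$ and $\ab=\as/2\pi$.

For $q<Q$ both methods give a distribution of the
form~\cite{HMMRZ,MNRWZ,LWZ21}
\begin{equation}
 W\equiv\frac{\dd\sigma}{\dd\Phi\,\dd q}
 =\sum_\ell e^{-S(q)-\kappa(q)H_\ell(\Phi)}\,g_\ell\,,\qquad
 g_\ell=\ab\,\sigma_{1,\ell}\,(1+\ab S_1)+\ab^2\sigma_{2,\ell}+\cD_\ell\,.
 \label{eq:old}
\end{equation}
The index $\ell$ runs over four classes of Born channels: up- or down-type
quarks, coming from either beam. The $\sigma_{i,\ell}$ are the LO and NLO
coefficients for $W^+W^-+1$ jet at the scale $q$. We have separated the
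process-dependent part of the Sudakov coefficient $B_2$, which is
$\bar\beta_0H_\ell$ with $\bar\beta_0=(11C_A-2n_f)/6$, so that
\begin{equation}
 S=\int_{q^2}^{Q^2}\frac{\dd\mu^2}{\mu^2}
 \Big[A(\ab(\mu))\ln\frac{Q^2}{\mu^2}+B(\ab(\mu))\Big]\,,\qquad
 \kappa=\bar\beta_0\int_{q^2}^{Q^2}\frac{\dd\mu^2}{\mu^2}\,\ab^2(\mu)>0
 \label{eq:S}
\end{equation}
are universal, and $S_1=A_1L^2/2+B_1L$. The coupling is frozen below a
hadronic scale $q_0$.\footnote{In this section only $\kappa>0$ matters, so
other infrared prescriptions or modified logarithms make no difference.}

In \MiNLO{} one has $\cD_\ell=0$. In \MiNNLO{}, $\cD_\ell$ is the part of
order $\ab^3(q)$ and beyond of
\begin{equation}
 D_\ell=-(S'+\kappa'H_\ell)\,\cL_\ell+\cL_\ell'\,,\qquad
 \cL_\ell=\cH_\ell(q)\,\cI_\ell(q)\,,\qquad
 \cH_\ell(\mu)=\cB_\ell+\ab(\mu)\cV_{1,\ell}+\ab^2(\mu)\cV_{2,\ell}\,,
 \label{eq:D}
\end{equation}
where a prime denotes $\dd/\dd q$. Here $\cB_\ell$ is the Born term,
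$\cV_{1,\ell}=\cB_\ell H_\ell$ and $\cV_{2,\ell}$ are the subtracted one-
and two-loop terms~\cite{GMT}, and $\cI_\ell$ is the product of the two
parton densities convoluted with the collinear coefficient functions.

Every amplitude is linear in a finite number of lepton currents, whose
coefficients do not depend on $n$. Hence $\sigma_{i,\ell}$, $\cB_\ell$ and
$\cV_{i,\ell}$ are real-analytic in $n$. Since $\cD_\ell$ is at most linear
in $H_\ell$ with coefficients of this kind, $\cB_\ell\,g_\ell$ is
real-analytic in $n$ too.

Only the $t$-channel diagram receives a one-loop correction that differs
from the quark form factor~\cite{DKS}. If $M_L$ and $M_R$ are the tree
amplitudes for left- and right-handed quarks, we therefore have
\begin{equation}
 H_\ell=H_{\rm DY}+2C_F\,\frac{{\rm Re}\,(M_L^*\,\cF)}{|M_L|^2+|M_R|^2}\,.
 \label{eq:H}
\end{equation}
The constant $H_{\rm DY}$ is the Drell--Yan value, and $\cF$ is the function
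$iF^a$ of ref.~\cite{DKS} times the non-vanishing couplings and $W$
propagators of that diagram.

\subsection{Zeros of the Born amplitude}
\label{sec:born}

Zeros exist at every $x$, for a topological reason.\footnote{The link
between helicity and Chern numbers is well known, see \emph{e.g.}
ref.~\cite{PQ}, and similar arguments constrain radiation patterns in
optics~\cite{CYCL}.} At fixed $K_1$, the spinor of the antineutrino can be
taken to be $K_1/m_1$ acting on the spinor of the electron. Multiplying the
latter by $e^{i\varphi}$ leaves all momenta unchanged and multiplies the
amplitude by $e^{2i\varphi}$. The same holds for the second pair, so $M_L$
and $M_R$ are sections of the complex line bundle of degree $(2,2)$ on
$S^2\times S^2$. They are smooth, because the only $n$-dependent
denominators are the lepton propagators $(p+K_j)^2\geq m_j^2$.

Let $\omega_1,\omega_2$ be the generators of the second cohomology. The pair
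$(M_L,M_R)$ is a section of a bundle with Euler number
$\int(2\omega_1+2\omega_2)^2=8$, and so it must vanish somewhere~\cite{BT}.
We call a zero \emph{simple} if the map $n\mapsto(M_L,M_R)\in\mathbb C^2$
has a non-zero Jacobian there. If all zeros are simple, their number,
counted with signs, is eight.

We now exhibit a simple zero of the complete amplitude, for the physical
masses, widths and couplings. Take the threshold configuration
$K_1=K_2=(m,\vec 0)$, with the quark moving along $\hat z$. Let
$\chi_\pm(n)$ be the Pauli spinors with spin $\pm\frac12$ along $n$. The
lepton currents are the three-vectors
\begin{equation}
 \eps_i=\chi_-^\dagger(n_i)\,\vec\sigma\,\chi_+(n_i)\;\propto\;
 \big(1-z_i^2,\;i(1+z_i^2),\;-2z_i\big)\,,\qquad
 z_i=e^{i\phi_i}\tan\frac{\theta_i}{2}\,,
\end{equation}
and the quark currents are $e_L=(1,-i,0)$ and $e_R=(1,i,0)$.

The triple-gauge vertex vanishes, since $K_1=K_2$ and
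$\eps_i\cdot K_j=0$. The $t$-channel propagator is $\pm\sigma_z/m$, and the
corresponding diagram is $T/m$ up to a sign, with
\begin{equation}
 T=(\hat z\cdot\eps_2)(e_L\cdot\eps_1)+(\hat z\cdot\eps_1)(e_L\cdot\eps_2)\,.
\end{equation}
All lepton propagators have denominator $2m^2$. The two diagrams in which
the second pair is radiated from the first lepton line are $1/(2m)$ times
\begin{equation*}
 \chi_-^\dagger(\vec\sigma\cdot\eps_2)\,\frac{3-\vec\sigma\cdot n_1}{2}\,
 (\vec\sigma\cdot e_h)\chi_+
 \qquad\text{and}\qquad
 -\chi_-^\dagger(\vec\sigma\cdot e_h)\,\frac{3+\vec\sigma\cdot n_1}{2}\,
 (\vec\sigma\cdot\eps_2)\chi_+\,,
\end{equation*}
where $h=L,R$. Using $(\vec\sigma\cdot n_1)\chi_\pm=\pm\chi_\pm$, both are
found to equal
$i\,e_h\cdot(\eps_1\times\eps_2)-(n_1\cdot\eps_2)(e_h\cdot\eps_1)$. The
triple product cancels against the diagrams with $1\leftrightarrow2$.
Restoring the couplings and dropping a common non-zero factor, we obtain
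\begin{align}
 M_L&=T+\beta_LU_L\,,\qquad M_R=\beta_RU_R\,,\qquad
 U_h=(n_1\cdot\eps_2)(e_h\cdot\eps_1)+(n_2\cdot\eps_1)(e_h\cdot\eps_2)\,,
 \nonumber\\
 \beta_h&=\pm\sin^2\theta_W\,(m^2-M_W^2+iM_W\Gamma_W)
 \left[\frac{T^3_h-Q_q\sin^2\theta_W}{\cos^2\theta_W\,(s-M_Z^2)}
 -\frac{Q_q}{s}\right] ,
 \label{eq:thr}
\end{align}
where $Q_q$ and $T_h^3$ are the charge and weak isospin of the quark. The
overall signs will play no role. At $m=M_W$ we have
$|\beta_L|<\Gamma_W/M_W$, while $\beta_R$ is non-zero and proportional to
$Q_q$.

Next we expand around $n_1=\hat z$, $n_2=-\hat z$, setting $z_1=z$ and
$z_2=1/w$. To first order, and up to phases,
\begin{equation*}
 \eps_1=e_R-2z\hat z\,,\quad n_1=\hat z+\bar z e_R+ze_L\,,\quad
 \eps_2=e_L+2w\hat z\,,\quad n_2=-\hat z+we_R+\bar we_L\,.
\end{equation*}
In terms of $v=w+\bar z$ this gives
\begin{equation}
 M_L=4(w+\beta_Lv)\,,\qquad M_R=4\beta_R\,\bar v\,,
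\end{equation}
so $z=w=0$ is a simple zero. When the quark comes from the other beam,
$\hat z\to-\hat z$ and $e_L\leftrightarrow e_R$ in $T$ and $U_h$, and one
finds $M_L=4(z+\beta_L\bar v)$ and $M_R=4\beta_Rv$. The leading terms of
$\cB_\ell$ for the two orientations are thus proportional to
\begin{equation}
 \cQ_\ell=|w+\beta_Lv|^2+|\beta_R|^2|v|^2
 \qquad\text{and}\qquad
 \cQ_\ell=|w-(1+\beta_L^*)v|^2+|\beta_R|^2|v|^2\,.
\end{equation}
No two of the four forms $\cQ_\ell$ are proportional. Indeed $|w|^2$ has
coefficient one in all of them, the determinants $|\beta_R|^2$ differ
between up and down quarks, and equality of the two orientations would
require ${\rm Re}\,\beta_L=-1/2$.

The amplitudes are smooth in $m_1$, $m_2$ and the three-momentum $\vec k$ of
the first pair. By the implicit function theorem there is an open connected
set $X$ of physical values of $x$, near threshold and on the $W$ peaks, with
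the following properties. Each class $\ell$ has exactly one zero near
$(\hat z,-\hat z)$. This zero is simple, and it is an algebraic function of
$x$. The four quadratic forms $\cQ_\ell$ at these zeros remain pairwise
non-proportional.

If only double-resonant diagrams are kept, simple zeros exist at almost
every $x$. In that case $M_L$ and $M_R$ are polynomials of degree $(2,2)$ in
$(z_1,z_2)$, and all their complex zeros, including those at infinity, are
physical directions. For $\vec k\to0$ along $\hat x$ we have
$M_L\propto T\propto z_1+z_2$, and the triple-gauge vertex gives
\begin{equation*}
 M_R\propto e_R\cdot\big[(\eps_1\cdot\eps_2)\,\vec k
 -2(\eps_1\cdot\vec k)\,\eps_2-2(\eps_2\cdot\vec k)\,\eps_1\big]
 =2|\vec k|\,\big[(z_1+z_2)^2-4z_1^2z_2^2\big]\,.
\end{equation*}
After dividing $M_R$ by $|\vec k|$, the point $z_1=\infty$, $z_2=1/2$ is a
simple zero, which persists at small $\vec k$. The set of complex $x$ with a
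simple zero is constructible and has interior points. Its complement
therefore lies in an algebraic hypersurface.

\subsection{The one-loop amplitude at the zeros}
\label{sec:loop}

A zero is harmless if $\cF$ vanishes there as well. The following statement,
which does not refer to the tree amplitude, excludes this.

\medskip\noindent
{\bf Lemma.} \emph{Let $n(x)$ be an analytic and algebraic function on an
open connected set of physical $x$. Then $\cF(x,n(x))\neq0$ for almost every
$x$ in that set.}
\medskip

We use eq.~(2.14) of ref.~\cite{DKS}, with its labels: all momenta are
outgoing, $1,2$ are the quarks, $K_1=p_3+p_4$ and $K_2=p_5+p_6$. The other
classes follow by relabelling. Let $K=p_1+K_1$, $t=K^2$,
$u=m_1^2+m_2^2-s-t$, and
\begin{gather*}
 \tau=t-m_1^2\,,\qquad \delta=s-m_1^2-m_2^2\,,\qquad
 \Delta=\delta^2-4m_1^2m_2^2\,,\\
 b=\sand{2}{K_2}{1}\,,\qquad \bar b=\sand{1}{K_2}{2}\,,\qquad
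 b\bar b=tu-m_1^2m_2^2\,.
\end{gather*}
That equation has the form
\begin{equation}
 [34]\langle56\rangle F^a=R_B\,\widetilde{\rm Ls}+R_I\,I_3+R_t\ln(-t)
 +R_1\ln(-m_1^2)+R_2\ln(-m_2^2)+R_s\ln(-s)+R_0\,,
 \label{eq:Fa}
\end{equation}
where $I_3(s,m_1^2,m_2^2)$ is the three-mass triangle and
\begin{equation*}
 \widetilde{\rm Ls}=-{\rm Li}_2\Big(1-\frac{m_1^2}{t}\Big)
 -{\rm Li}_2\Big(1-\frac{m_2^2}{t}\Big)-\frac12\ln^2\frac{-s}{-t}
 +\frac12\ln\frac{-s}{-m_1^2}\ln\frac{-s}{-m_2^2}\,.
\end{equation*}
The lepton directions are parametrised by $|4]=\xi_1|1]+\xi_2|2]$ and
$|6\rangle=\eta_1|1\rangle+\eta_2|2\rangle$. The other two lepton spinors
are eliminated through $K_1|4]=|3\rangle[34]$ and
$\langle6|K_2=\langle65\rangle[5|$. Each coefficient $R$ is then a form of
degree $(2,2)$ in $(\xi,\eta)$, algebraic in $x$. With
$k_j=\sand{6}{K_j}{4}$, the three that we need are
\begin{align}
 R_B&=\frac1t\left[\frac{\sand{1}{K}{4}^2\sand{6}{K}{2}^2}{m_1^2m_2^2\,\bar b}
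 -\frac{\sand{2}{K}{4}^2\sand{6}{K}{1}^2}{b^3}\right],\nonumber\\
 R_t&=-\frac{t\,\sand{6}{1}{4}^2}{2b\,\tau^2}
 +\sand{6}{1}{4}\,\cO(\tau^{-1})+\cO(\tau^0)\,,\label{eq:R}\\
 R_0&=\frac{\sand{6}{1}{4}^2}{2b\,\tau}+\frac{\sand{6}{2}{4}^2}{2b\,(t-m_2^2)}
 -\frac{\sand{6}{K}{4}^2}{2b\,t}
 -\frac{u\delta+2m_1^2m_2^2}{2b\,\Delta}
 \Big(\frac{k_1^2}{m_1^2}+\frac{k_2^2}{m_2^2}\Big)
 -\frac{(t-u)\,k_1k_2}{b\,\Delta}\,.\nonumber
\end{align}
The double pole of $R_t$ and the first two terms of $R_0$ come from the
function $L_1(r)=\ln r/(1-r)^2+1/(1-r)$ in ref.~\cite{DKS} and from its
flipped image.

We first show that, for generic $x$, these three forms have no common zero
on $\mathbb P^1\times\mathbb P^1$. We may use $R_B$, $\tau^2R_t$ and
$R_0+\tau R_t/t$ instead, which are regular at $\tau=0$. Having a common
zero is a Zariski-closed condition on the coefficients, so it is enough to
exclude it at one complex point with $\tau=0$. There
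$b\bar b=-sm_1^2\neq0$.

Since $\sand{6}{1}{4}=s\,\xi_2\eta_2$, the second form vanishes only for
$\xi_2=0$ or $\eta_2=0$. On these two lines
\begin{equation*}
 tR_B\big|_{\xi_2=0}=-b\,\xi_1^2\eta_2^2\,,\qquad
 tR_B\big|_{\eta_2=0}=\frac{\bar b^3\,\xi_2^2\eta_1^2}{m_1^2m_2^2}\,,
\end{equation*}
which leaves only the point $\xi_2=\eta_2=0$, $\xi_1=\eta_1=1$. At this
point $\sand{6}{1}{4}=\sand{6}{K}{4}=k_1=0$ and $\sand{6}{2}{4}=-k_2=s$. The
third form is then equal to
\begin{equation}
 \frac{s^2}{2b}\left[\frac{1}{m_1^2-m_2^2}
 -\frac{(m_2^2-s)\,\delta+2m_1^2m_2^2}{m_2^2\,\Delta}\right].
\end{equation}
The bracket tends to $m_1^2/[m_2^2(m_1^2-m_2^2)]$ for $s\to\infty$, so it
does not vanish identically. This proves the claim.

Suppose now that the lemma is false. Being analytic, $\cF(x,n(x))$ then
vanishes identically, and the right-hand side of eq.~(\ref{eq:Fa}) is zero
with coefficients that are algebraic functions of $x$.

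Continue this identity towards $t=0$ along the negative axis, avoiding the
singular points of the coefficients. Near $t=0$ one has
$\widetilde{\rm Ls}=\frac12\ln^2(-t)+f_1\ln(-t)+f_0$ with holomorphic $f_i$,
while the coefficients are Puiseux series in $t$. The powers of $\ln(-t)$
must cancel separately, which gives $R_B=0$ and then $R_t=0$.

For the remaining terms we use~\cite{CD}
\begin{equation*}
 \pm\sqrt\Delta\,I_3=2{\rm Li}_2(\zeta)-2{\rm Li}_2(\zeta')
 +\ln(\zeta\zeta')\ln\frac{1-\zeta}{1-\zeta'}\,,\qquad
 \zeta\zeta'=\frac{m_1^2}{s}\,,\quad(1-\zeta)(1-\zeta')=\frac{m_2^2}{s}\,.
\end{equation*}
Near $m_1^2=0$ the coefficient of $\ln m_1^2$ in the identity is
$R_1\pm R_I\,\Delta^{-1/2}\ln[(1-\zeta)/(1-\zeta')]$, and it must vanish.
The logarithm is not algebraic, so $R_I=R_1=0$. The limits $m_2^2\to0$ and
$s\to\infty$ give $R_2=R_s=0$ in the same way, and hence $R_0=0$. Thus
$n(x)$ is a common zero of the three forms in eq.~(\ref{eq:R}) on an open
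set of $x$. This is a contradiction, and the lemma is proved.

\subsection{Divergence of the weights}

We can now state the first result. Its only hypothesis excludes the trivial
case in which a whole class of channels does not contribute.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\as>0$. For almost every $x$ in the set $X$ of
section~\ref{sec:born}, and for every $y$ and $q<Q$ at which no $g_\ell$
vanishes identically in $n$, the \MiNLO{} and \MiNNLO{} distributions
satisfy}
\begin{equation}
 \int\dd\Omega_1\,\dd\Omega_2\;|W|^p=\infty\qquad\text{\emph{for all }}p>0\,.
\end{equation}

Let $n_0$ be the zero of one class. By the lemma we may assume $\cF\neq0$
there. In local coordinates write $n=n_0+r\hat\nu$ with $\hat\nu\in S^3$.
From eq.~(\ref{eq:H}),
\begin{equation}
 H_\ell=h_\ell(\hat\nu)/r+\cO(1)\,,
\end{equation}
uniformly in $\hat\nu$. If the class $\ell$ has a zero at $n_0$ with
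$\cF\neq0$, then $h_\ell$ is a non-zero linear form divided by $\cQ_\ell$.
Otherwise $h_\ell=0$.

The $\cQ_\ell$ are positive definite, hence irreducible over the reals, and
they are pairwise non-proportional. The non-zero $h_\ell$ are therefore
distinct analytic functions, and each of them is odd. It follows that on
some open subset of $S^3$ one of them, $h_{\ell_0}$, is negative and
strictly smaller than all the other $h_\ell$.

We shrink this subset so that, on its closure, these inequalities stay
strict and the lowest Taylor term of $\cB_{\ell_0}g_{\ell_0}$ at $n_0$ does
not vanish. If that term has degree $N$, then $|g_{\ell_0}|\geq c\,r^N$ in
the corresponding cone, whereas every $|g_\ell|$ is at most $C/r^2$. The
term $\ell_0$ thus dominates eq.~(\ref{eq:old}) exponentially, and
$|W|\geq c'r^Ne^{c''\kappa/r}$ at small $r$, with $c',c''>0$. No positive
power of this is integrable with the measure $r^3\dd r$, which completes the
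proof.

For the term of a single class, the same argument applies at any simple zero
with $\cF\neq0$. In the double-resonant approximation each term is therefore
non-integrable at almost every $x$.\footnote{For the complete amplitude
outside $X$ we have shown that zeros exist, but not that they are simple.
The zeros found in $X$ have leptons close to the beam axis, and we have not
determined which zeros pass a given set of fiducial cuts.} Theorem~1 also
implies that the integrals giving the angular moments of the \MiNLO{} sample
in ref.~\cite{Re18} do not converge absolutely in the bins that meet $X$.

The divergence sets in slowly. By eq.~(\ref{eq:H}), the condition
$H_\ell-H_{\rm DY}<-h$ is equivalent to
$|M_L+C_F\cF/h|^2+|M_R|^2<C_F^2|\cF|^2/h^2$, which is a ball in
$\mathbb C^2$. Near a simple zero with Jacobian $J$ this gives
\begin{equation}
 {\rm Vol}\,\{n:H_\ell<-h\}\simeq\frac{\pi^2C_F^4\,|\cF|^4}{2\,|J|\,h^4}\,,
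 \qquad h\to\infty\,.
\end{equation}
Among $N$ uniformly sampled directions, the largest value of
$e^{-\kappa H_\ell}$ therefore grows typically at least like
$\exp(c\,\kappa N^{1/4})$. Since $\kappa\simeq\ab(q)-\ab(Q)$ is only about
$0.03$ at $q=2$~GeV, a run of finite size can look stable, and we do not
claim that any published number is wrong. However, no limit exists for
increasing statistics unless $H_\ell$ is capped by hand.

\section{$W$-boson pair production at NNLO+PS with finite weights}
\label{sec:new}

The ratio $H_\ell$ enters the exponent only because the hard function in
eq.~(\ref{eq:D}) is evaluated at the scale $q$. Moving a hard factor between
the exponent and the prefactor is the resummation-scheme freedom of
ref.~\cite{CdFG}, and analytic resummations normally keep it at the hard
scale (see \emph{e.g.} ref.~\cite{KRRW}). We combine this choice with the
idea of ref.~\cite{MRW} of preserving a total derivative exactly.

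With $\mu_q=\max(q,q_0)$, we define
\begin{equation}
 \hat\cL(q)=\sum_\ell\cH_\ell(Q)\,\cI_\ell(\mu_q)\,,\qquad
 \hat D=-S'\hat\cL+\hat\cL'\,.
\end{equation}
Let $\sigma_i=\sum_\ell\sigma_{i,\ell}$, and let $\sigma_i^{\rm s}$ be their
singular parts, \emph{i.e.} the terms of the form $L^k/q$. For $q<Q$ our
matching formula is
\begin{align}
 \frac{\dd\hat\sigma}{\dd\Phi\,\dd q}
 &=e^{-S(q)}\Big\{\ab\,\sigma_1\,(1+\ab S_1)+\ab^2\sigma_2+\hat\cD\Big\}\,,
 \nonumber\\
 \hat\cD&=\hat D-\ab\,\sigma_1^{\rm s}\,(1+\ab S_1)-\ab^2\sigma_2^{\rm s}\,,
 \label{eq:new}
\end{align}
where $\ab$, $\sigma_i$ and $\sigma_i^{\rm s}$ are evaluated at
$\mu_R=\mu_F=\mu_q$. For $q>Q$ we use the NLO result for $W^+W^-+1$ jet at
the scale $Q$.

Events are built as in ref.~\cite{MNRWZ}. Each Born, virtual and real term
is multiplied by $e^{-S}$ at its own value of $q$, and $\hat\cD$ is spread
over the one-jet phase space with a normalised function.\footnote{If no
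one-jet configuration exists at the given $(\Phi,q)$, this term is assigned
to the Born configuration.} The integral over $q$ extends down to zero.

Eq.~(\ref{eq:new}) is linear in $\cB_\ell$, $\cV_{i,\ell}$ and the
$W^+W^-+$jet matrix elements, and its Sudakov factor does not depend on $n$.
It is therefore real-analytic, and in particular bounded, in the lepton
angles. It is also absolutely integrable in $q$, because $e^{-S}$ falls like
$e^{-cL^2}$ below $q_0$.

For $q>q_0$, the terms of order $\ab$ and $\ab^2$ of $\hat D$ agree with
those of $\sum_\ell D_\ell$. To see this, write for each class
\begin{equation}
 D_\ell-\hat D_\ell=\big[\cH_\ell(q)-\cH_\ell(Q)\big]
 \big(\cI_\ell'-S'\cI_\ell\big)
 +\big[\cH_\ell'(q)-\kappa'H_\ell\,\cH_\ell(q)\big]\,\cI_\ell\,.
\end{equation}
The first product is of order $\ab^2\times\ab$. In the last bracket, both
$\cH_\ell'$ and $\kappa'H_\ell\cH_\ell$ begin with
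$-2\bar\beta_0\ab^2\cV_{1,\ell}/q$, and these terms cancel. The first two
orders of $\sum_\ell D_\ell$ are the terms subtracted in
eq.~(\ref{eq:new})~\cite{MNRWZ}, so $\hat\cD$ starts at order $\ab^3$.

Away from the zeros, the old and new singular cumulants of a given class
differ by the factor $e^{-\kappa H_\ell}\cH_\ell(q)/\cH_\ell(Q)$. This is
$1+\cO(\ab^2)$ for $\ab L\lesssim1$, so the logarithmic terms are unchanged
through NNLL.

We turn to the accuracy of eq.~(\ref{eq:new}). Let $O$ be a bounded
infrared-safe observable, which may include cuts. Let $\sigma_i[O]$ be the
coefficients $\sigma_i$ weighted with $O$, and let $\bar O(\Phi,q)$ be the
average of $O$ over the spreading function. Define the non-singular
remainders
\begin{equation}
 \rho_i(\Phi,q;\mu)=\sigma_i[O]-O(\Phi)\,\sigma_i^{\rm s}\,.
\end{equation}
The NNLO cross section is given by $q_T$ subtraction~\cite{CG}. In the form
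used in ref.~\cite{MNRWZ} it reads
\begin{equation}
 \frac{\dd\sigma_{\rm NNLO}[O]}{\dd\Phi}
 =O(\Phi)\big[\hat\cL(Q)\big]_{2}
 +\int_0^Q\dd q\,\big(\ab\rho_1+\ab^2\rho_2\big)_{\mu=Q}
 +\int_{q>Q}\dd q\,\big(\ab\,\sigma_1[O]+\ab^2\sigma_2[O]\big)_{\mu=Q}\,,
 \label{eq:nnlo}
\end{equation}
where $[\;]_2$ denotes truncation at order $\ab^2$, and we have used
$\hat\cL(Q)=\sum_\ell\cL_\ell(Q)$.

Fix $Q>q_0$ and a compact set of the other Born variables that contains all
lepton directions. The norm $\|\cdot\|$ can be the supremum over this set,
as is appropriate for the Born distribution ($O=1$), or the integral of the
modulus, as is appropriate in the presence of cuts. Set
$E(q)=(1+L)^k(q/Q)^\gamma/q$. We assume that the following holds for some
constants $C,k,\gamma,\lambda,c>0$, for all $q<Q$ and $\mu_q\leq\mu\leq Q$.
\begin{itemize}
\item[(a)] The remainders are power suppressed:
\begin{equation*}
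 \|\rho_i\|\leq CE\,,\qquad
 \Big\|\frac{\partial(\ab\rho_1+\ab^2\rho_2)}{\partial\ln\mu^2}\Big\|
 \leq C\ab^3(\mu)E\,,\qquad
 \|\bar O-O(\Phi)\|\leq C\,qE\,.
\end{equation*}
\item[(b)] The hard terms $\cB_\ell$ and $\cV_{i,\ell}$, and the
convolutions of parton densities that enter $\hat\cL$, $\hat D$ and
$\sigma_i^{\rm s}$, are bounded in modulus by $C(1+L)^k$.
\item[(c)] The coupling runs perturbatively down to $q_0$, with a fixed
number of flavours, $0<\dd\ab^{-1}/\dd\ln\mu^2\leq\lambda$ and
$A(\ab)\geq c\,\ab$.
\end{itemize}
Assumption (a) is the property on which $q_T$ subtraction rests, together
with renormalisation-group invariance; we do not derive it from QCD. All
these bounds are absolute rather than relative to $\cB_\ell$, so the Born
zeros play no role in them.

\medskip\noindent
{\bf Theorem 2.} \emph{Under assumptions (a)--(c),}
\begin{equation}
 \left\|\frac{\dd\hat\sigma[O]}{\dd\Phi}
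 -\frac{\dd\sigma_{\rm NNLO}[O]}{\dd\Phi}\right\|\leq C'\,\ab^3(Q)\,,
 \label{eq:bound}
\end{equation}
\emph{where $C'$ depends only on the constants in the assumptions, on
$\sup|O|$, on $\ab(q_0)$ and on the volume of the compact set.}
\medskip

The region $q>Q$ contributes equally to the two cross sections. For $q<Q$,
eq.~(\ref{eq:new}) gives the identity
\begin{equation}
 \frac{\dd\hat\sigma[O]}{\dd\Phi\,\dd q}
 =O(\Phi)\,\frac{\dd}{\dd q}\big(e^{-S}\hat\cL\big)
 +e^{-S}\big[\ab\rho_1(1+\ab S_1)+\ab^2\rho_2\big]
 +e^{-S}\,\hat\cD\,\big[\bar O-O(\Phi)\big]\,.
 \label{eq:split}
\end{equation}
We treat its three terms in turn, writing $\ab$ for $\ab(\mu_q)$.

The first term integrates exactly to $O(\Phi)\hat\cL(Q)$, since $S(Q)=0$,
$S\to\infty$ for $q\to0$, and $\hat\cL$ is constant below $q_0$. By (b),
this differs from the first term of eq.~(\ref{eq:nnlo}) by
$\cO(\ab^3(Q))$.

For the second term, assumption (c) gives
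$0\leq\ab-\ab(\mu)\leq\lambda\ab^2L$ for $\mu_q\leq\mu\leq Q$. Therefore
\begin{equation*}
 |S|\leq C_1\ab\,(1+L)^2\,,\qquad |S-\ab S_1|\leq C_1\ab^2(1+L)^3\,.
\end{equation*}
Moreover $S$ is bounded from below, because the integrand in
eq.~(\ref{eq:S}) is positive once $\ln(Q^2/\mu^2)$ exceeds a fixed value.
Hence $|e^{-S}-1|\leq C_2|S|$ and $|e^{-S}-1+S|\leq C_2S^2$, so that
\begin{equation*}
 e^{-S}(1+\ab S_1)-1=(e^{-S}-1+S)+(\ab S_1-S)+\ab S_1(e^{-S}-1)
 =\cO\big(\ab^2(1+L)^4\big)\,.
\end{equation*}
The second term of eq.~(\ref{eq:split}) thus equals
$\ab\rho_1+\ab^2\rho_2$ at $\mu=\mu_q$, up to $\cO(\ab^3(1+L)^4E)$ in norm.
By (a), changing the scale from $\mu_q$ to $Q$ costs $\cO(\ab^3LE)$. What
remains is the second integrand of eq.~(\ref{eq:nnlo}).

For the third term, note that $q\hat D$ is a polynomial in $\ab$, $\ab(Q)$
and $L$ whose coefficients are bounded by (b), and that each of its terms
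contains at least one power of $\ab$. For $q>q_0$ its first two orders in
$\ab$ cancel in $\hat\cD$, as shown above. Using
$\ab(Q)=\ab+\cO(\ab^2L)$, we find
\begin{equation}
 |\hat\cD|\leq C_3\,\ab^3(1+L)^{k'}/q
\end{equation}
for some $k'$. For $q<q_0$ the same bound holds after enlarging $C_3$,
because there $\ab=\ab(q_0)$ is a fixed number. By (a), the third term is
then $\cO(\ab^3(1+L)^{k'}E)$ in norm.

All the differences between the integrands are now bounded by $\ab^3E$ times
a power of $1+L$. Assumption (c) also implies
\begin{equation}
 \ab(\mu_q)\leq\ab(Q)\,\big[1+\lambda\,\ab(q_0)L\big]\,,
\end{equation}
so $\ab^3$ can be replaced by $\ab^3(Q)$ at the price of three more powers
of $1+L$. Finally, for any $j$,
\begin{equation*}
 \int_0^Q\dd q\,(1+L)^jE(q)=\frac12\int_0^\infty\dd L\,(1+L)^{j+k}e^{-\gamma L/2}
\end{equation*}
is finite and independent of $Q$. This proves eq.~(\ref{eq:bound}).

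Theorem~2 applies to the weights that are passed to
\POWHEG{}~\cite{FNO}. The second emission and the shower are then generated
as in \MiNNLO{}. The argument of ref.~\cite{MNRWZ} that these unitary steps
change the result only at $\cO(\as^3)$ carries over unchanged; we have not
tried to turn it into a bound. If $\cV_2$ is omitted, eq.~(\ref{eq:new})
changes at $\cO(\as^2)$ and provides a finite replacement for the \MiNLO{}
sample used in ref.~\cite{Re18}.

An existing \MiNNLO{} program can be converted to eq.~(\ref{eq:new}) by
removing $H_\ell$ from $B_2$ and replacing $\cD_\ell$ by $\hat\cD$, and no
new matrix element is needed. Nothing in this section is specific to $W$
pairs, so the construction applies to any colour singlet produced in
$q\bar q$ annihilation for which (a)--(c) hold. The natural next steps are
to measure its numerical effect on the tails of the weight distribution, and
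to establish which other processes have Born zeros of the kind found here.

\end{document}
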